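# Every braiding of a quantized formal Poisson group comes from an R-matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gavarini and Halbout showed that the $R$-matrix of a quantized universal enveloping algebra (QUEA) $H$ induces a braiding of the quantized formal series Hopf algebra (QFSHA) $H'$. We prove that this construction, followed by restriction to Hopf subalgebras, gives all braidings. Every braiding of a QFSHA in $n$ variables is conjugation by the $R$-matrix of a QUEA whose Lie algebra has dimension at most $3n$, and this bound is optimal for every $n\ge4$. When the Lie algebra of $H$ has trivial centre, no enlargement is needed and $R$ is unique. For every finite-dimensional Lie bialgebra $\mathfrak g$, we also classify the braidings of $F[[\mathfrak g^*]]$ and quantize all of them. The main tool is a necessary and sufficient condition, valid in any characteristic, for a braiding of a Hopf algebra to come from an $R$-matrix of a larger bialgebra.

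## Introduction

Let $\mathfrak g$ be a finite-dimensional Lie bialgebra in characteristic zero, and write $F[[\mathfrak g^*]]$ for the function algebra of the dual formal Poisson group. A braiding, in the sense of Reshetikhin [Re], is an automorphism of the tensor square which has the formal properties of conjugation by an $R$-matrix. We determine all braidings of $F[[\mathfrak g^*]]$, and we show that they and their quantizations always come from actual $R$-matrices.

After the examples of [Re] and [G1], Gavarini and Halbout [GH1] proved that a quasitriangular structure on a QUEA $H$ gives a braiding of Drinfeld's subalgebra $H'$. They deduced that an $r$-matrix of $\mathfrak g$ gives a quantizable braiding of $F[[\mathfrak g^*]]$. Enriquez and Halbout [EH] sharpened the first statement to $h\log R\in (H\otimes H)'$. Continuing [GH2], Enriquez, Gavarini and Halbout [EGH] proved that the braiding whose quadratic term is prescribed by a given $r$-matrix is unique, and equal to that of Weinstein and Xu [WX]. See [GG] for more recent work on $R$-matrices and Drinfeld's functors.

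These results start from an $R$-matrix or an $r$-matrix. We start from an arbitrary braiding, and prove the following.

* (a) Every braiding of $H'$ is the restriction of $\operatorname{Ad}(R)$ for a quasitriangular QUEA $\widehat H\supset H$ whose Lie algebra has dimension at most $3\dim\mathfrak g$. The bound is attained whenever $\dim\mathfrak g\geq4$, for a suitable $\mathfrak g$ of that dimension.
* (b) The braidings of $F[[\mathfrak g^*]]$ correspond to the solutions of a finite system of linear and quadratic equations. All of them can be quantized, whether or not $\mathfrak g$ is quasitriangular.
* (c) If $\mathfrak g$ has trivial centre, the classical and quantum constructions of [GH1] are both bijections.

We build $\widehat H$ from operators on the tensor powers of $H$, with the braiding itself acting as the $R$-matrix. This adapts the method of [FRT]. The bound $3\dim\mathfrak g$ and the classification use a twisted tensor square of $H$, together with the quantization functor of Etingof and Kazhdan.

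Section 1 fixes notation and recalls the results we use. Section 2 states the theorems and derives the two principal ones from technical statements, which are proved in Sections 3–5.

## § 1. Definitions and background

**1.1 Modules.** Let $k$ be a field, of characteristic zero whenever Lie bialgebras, QUEAs or QFSHAs occur. The base ring $\mathcal O$ is $k[[h]]$ or $k$; in the second case we put $h=0$. Modules are topologically free, and tensor products are $h$-adically completed.

A submodule is *pure* if it is closed with torsion-free quotient. It is then a direct summand. Intersections and inverse images of pure submodules are pure. An *embedding* is a map which is injective modulo $h$, that is, an isomorphism onto a pure submodule. A subset *purely generates* an algebra if no proper pure subalgebra contains it.

The *left legs* of $t\in V\otimes W$ are the elements $(\mathrm{id}\otimes f)t$ with $f\in W^*$. Right legs are defined similarly. We write $\sigma$ for the flip and $H^+$ for the kernel of the counit of $H$.

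**1.2 Braidings.** A *braiding* of a Hopf algebra $H$ is an algebra automorphism $\mathfrak R$ of $H\otimes H$ such that
$$\mathfrak R\Delta=\Delta^{\rm op},\quad (\Delta\otimes\mathrm{id})\mathfrak R=\mathfrak R_{13}\mathfrak R_{23}(\Delta\otimes\mathrm{id}),\quad(\mathrm{id}\otimes\Delta)\mathfrak R=\mathfrak R_{13}\mathfrak R_{12}(\mathrm{id}\otimes\Delta).\tag{1.1}$$
For formal series Hopf algebras, tensor products are completed at the maximal ideal. For Poisson Hopf algebras, $\mathfrak R$ must also preserve the bracket.

An *$R$-matrix* of a bialgebra is an invertible element $R$ of its tensor square with $\operatorname{Ad}(R)\Delta=\Delta^{\rm op}$ which satisfies the *hexagon identities* $(\Delta\otimes \mathrm{id})R=R_{13}R_{23}$ and $(\mathrm{id}\otimes\Delta)R=R_{13}R_{12}$. A bialgebra with an $R$-matrix is *quasitriangular*.

Apply $\mathrm{id}\otimes\epsilon\otimes\mathrm{id}$ to the last two identities in (1.1), cancel $\mathfrak R$, and apply the counit again. This gives $(\epsilon\otimes\mathrm{id})\mathfrak R=\epsilon\otimes\mathrm{id}$ and $(\mathrm{id}\otimes\epsilon)\mathfrak R=\mathrm{id}\otimes\epsilon$, so
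$$(\mathfrak R-\mathrm{id})(H\otimes H)\subset H^+\otimes H^+.\tag{1.2}$$
One also has $\mathfrak R_{12}\mathfrak R_{13}\mathfrak R_{23}=\mathfrak R_{23}\mathfrak R_{13}\mathfrak R_{12}$. Indeed, both sides agree on the images of $\Delta\otimes\mathrm{id}$ and $\mathrm{id}\otimes\Delta$, and these images generate $H^{\otimes3}$ topologically because $H$ has an antipode.

Put $\tau=\sigma\mathfrak R$. Then $\tau$ satisfies the braid relation, and (1.1) becomes
$$\tau\Delta=\Delta,\quad(\mathrm{id}\otimes\Delta)\tau=\tau_{12}\tau_{23}(\Delta\otimes\mathrm{id}),\quad(\Delta\otimes\mathrm{id})\tau=\tau_{23}\tau_{12}(\mathrm{id}\otimes\Delta).\tag{1.3}$$
These identities also hold for $\tau^{-1}$, which corresponds to the *reverse braiding* $\mathfrak R_{21}^{-1}$.

For $p,q\geq0$, define an algebra automorphism of $H^{\otimes p}\otimes H^{\otimes q}$ by
$$\mathfrak R^{p,q}=(\mathfrak R_{1,p+q}\cdots\mathfrak R_{1,p+1})\cdots(\mathfrak R_{p,p+q}\cdots\mathfrak R_{p,p+1}).$$
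Let $\tau^{p,q}$ be $\mathfrak R^{p,q}$ followed by the flip of the two blocks. It is the product of the $\tau_{i,i+1}$ which moves $p$ strands past $q$ strands. Iterating (1.1) gives
$$\mathfrak R^{p,q}(\Delta^p\otimes\mathrm{id})=(\Delta^p\otimes\mathrm{id})\mathfrak R^{1,q},\qquad\mathfrak R^{p,q}(\mathrm{id}\otimes\Delta^q)=(\mathrm{id}\otimes\Delta^q)\mathfrak R^{p,1},\tag{1.4}$$
where $\Delta^p:H\to H^{\otimes p}$ is the iterated coproduct and $\Delta^0=\epsilon$.

A *square* over $H$ is a bialgebra $B$ with bialgebra maps $\pi_1,\pi_2:B\to H$ and $s:H\to B$, such that $\pi_1s=\pi_2s=\mathrm{id}$ and the maps
$$\theta_{12}=(\pi_1\otimes\pi_2)\Delta_B,\qquad \theta_{21}=(\pi_2\otimes\pi_1)\Delta_B$$
are bijective. The next lemma is the dual of a known description of matched pairs; see [Ma, §7.2], [LYZ], [FS], [Li] and [Le, Theorem 2.12]. For $\mathfrak R=\operatorname{Ad}(R)$ the construction goes back to [RS]. We include the proof, since we need it also for formal series and Poisson Hopf algebras.

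**Lemma 1.3.** *The formula $\tau=\theta_{21}\theta_{12}^{-1}$ gives a bijection from isomorphism classes of squares over $H$ to braidings of $H$. Moreover,*
$$(\mathrm{id}-\mathfrak R)\theta_{12}=(\pi_1\otimes\pi_2)(\Delta_B-\Delta_B^{\rm op}).\tag{1.5}$$

*Proof.* Given a square, put $\theta_{i_1\dots i_p}=(\pi_{i_1}\otimes\dots\otimes\pi_{i_p})\Delta_B^p$. Applying $\Delta$ in one position doubles an index, and applying $\tau$ changes an adjacent pair $12$ into $21$. Thus
$$\tau_{12}\tau_{23}(\Delta\otimes\mathrm{id})\theta_{12}=\theta_{211}=(\mathrm{id}\otimes\Delta)\tau\theta_{12}.$$
The last identity of (1.3) is obtained in the same way. The first follows from $\theta_{12}s=\theta_{21}s=\Delta$. Formula (1.5) restates the definition of $\tau$.

Given a braiding, equip the algebra $B=H\otimes H$ with
$$\Delta_B=\tau_{23}(\Delta\otimes\Delta),\qquad\pi_1=\mathrm{id}\otimes\epsilon,\qquad\pi_2=\epsilon\otimes\mathrm{id},\qquad s=\Delta.\tag{1.6}$$
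By (1.3), both iterated coproducts equal $\tau_{23}\tau_{45}\tau_{34}(\Delta^3\otimes\Delta^3)$, and $s$ is a coalgebra map. By (1.2), $\epsilon\otimes\epsilon$ is a counit, the $\pi_i$ are coalgebra maps, $\theta_{12}=\mathrm{id}$ and $\theta_{21}=\tau$. Finally, any square is carried to (1.6) by $\theta_{12}$, because $\theta_{1212}=\tau_{23}\theta_{1122}$. $\square$

**1.4 Classical and quantum objects.** We use the notions of [D1]. The functor $\mathfrak g\mapsto F[[\mathfrak g^*]]=U(\mathfrak g^*)^*$ is an equivalence from finite-dimensional Lie bialgebras to function algebras of formal Poisson groups. Its inverse takes the cotangent space, with bracket induced by the Poisson bracket and cobracket induced by $\Delta-\Delta^{\rm op}$.

A *QUEA* is a Hopf algebra $H$ over $k[[h]]$ with $H/hH=U(\mathfrak g)$. It *quantizes* the cobracket $\delta_{\mathfrak g}=h^{-1}(\Delta-\Delta^{\rm op})\bmod h$. We call $\dim\mathfrak g$ its *rank*. The existence of an antipode is automatic here, since a convolution inverse modulo $h$ lifts.

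An $R$-matrix of a QUEA is understood to be $1$ modulo $h$. Then $r=h^{-1}(R-1)\bmod h$ is an *$r$-matrix* of $\mathfrak g$: it lies in $\mathfrak g\otimes\mathfrak g$, solves the classical Yang–Baxter equation, and satisfies $\delta_{\mathfrak g}(x)=[x\otimes1+1\otimes x,r]$.

A *QFSHA* is a topological Hopf algebra which is a flat deformation of the function algebra of a finite-dimensional formal group.

**Theorem 1.5** ([EK1]; [EK2, Theorems 1.2 and 2.1]). *There is an equivalence $Q$ from topologically free Lie bialgebras over $k[[h]]$ with cobracket divisible by $h$ to QUEAs of arbitrary rank. One has $Q(\mathfrak a)/hQ(\mathfrak a)=U(\mathfrak a/h\mathfrak a)$, naturally in $\mathfrak a$, and $Q(\mathfrak g[[h]],h\delta_{\mathfrak g})$ quantizes $\mathfrak g$.*

**1.6 Drinfeld's functors.** Put $\delta_p=(\mathrm{id}-\epsilon)^{\otimes p}\Delta^p$. For $\Sigma\subset\{1,\dots,p\}$, let $\delta_\Sigma$ be $\delta_{|\Sigma|}$ placed in the positions $\Sigma$. Then $\Delta^p=\sum_\Sigma\delta_\Sigma$ is the decomposition given by $H=\mathcal O1\oplus H^+$. Set
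$$H'=\{a\in H:\ \delta_p(a)\in h^pH^{\otimes p}\text{ for all }p\}.$$
For a QFSHA $A$ with maximal ideal $\mathfrak m$, let $A^\vee$ be the $h$-adic completion of $\sum_p h^{-p}\mathfrak m^p$.

**Theorem 1.7** ([D1]; [G2, Theorem 1.6 and Lemma 2.1]). *The functors $H\mapsto H'$ and $A\mapsto A^\vee$ are inverse tensor equivalences between QUEAs of finite rank and QFSHAs. If $H$ quantizes $\mathfrak g$, then $H'/hH'=F[[\mathfrak g^*]]$, naturally in $H$. The dual $H^*$ is a QFSHA, and $(H^*)^\vee$ has the same rank as $H$.*

## § 2. The main results

We begin with two technical theorems. The first extends [GH1, Theorem 2.1] to braidings which need not be inner, and gives its converse. It is proved in Section 3.

**Theorem 2.1.** *Let $H$ be a Hopf algebra over $k[[h]]$.*

*(a) Every braiding with $\mathfrak R\equiv\mathrm{id}\bmod h$ maps $(H\otimes H)'$ onto itself.*

*(b) If $H$ is a QUEA of finite rank, no other braiding preserves $(H\otimes H)'$. Restriction is then a bijection from the braidings of $H$ congruent to $\mathrm{id}$ modulo $h$ onto the braidings of $H'$.*

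Call a braiding *bounded* if for every $N\geq1$ there is a finitely generated submodule $F\subset H$ such that, modulo $h^N$ and for all $p$,
$$(\mathfrak R^{1,p})^{\pm1}(1\otimes H^{\otimes p})\subset F\otimes H^{\otimes p},\qquad(\mathfrak R^{p,1})^{\pm1}(H^{\otimes p}\otimes1)\subset H^{\otimes p}\otimes F.$$
An *envelope* of $(H,\mathfrak R)$ is a quasitriangular bialgebra $(\widehat H,R)$ with a bialgebra embedding $H\subset\widehat H$, such that $\mathfrak R(X)=RXR^{-1}$ for all $X\in H\otimes H$. The second theorem is proved in Section 4.

**Theorem 2.2.** *Let $\mathfrak R$ be a braiding of a Hopf algebra $H$ over $k$ or $k[[h]]$.*

*(a) An envelope exists if and only if $\mathfrak R$ is bounded.*

*(b) If $H$ has finite dimension $d$ over $k$, it has an envelope which is a Hopf algebra of dimension at most $d^3$.*

*(c) If $H$ quantizes a Lie bialgebra $\mathfrak g$ of finite dimension $n$ and $\mathfrak R\equiv\mathrm{id}\bmod h$, it has an envelope which is a QUEA of rank at most $3n$. The Lie algebra of this envelope contains $\mathfrak g$ as an ideal.*

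Here is our principal result. By Theorem 1.7 it covers every braided QFSHA.

**Theorem 2.3.** *Let $H$ quantize a Lie bialgebra $\mathfrak g$ of finite dimension $n$, and let $\mathfrak R$ be any braiding of $H'$.*

*(a) There are a quasitriangular QUEA $(\widehat H,R)$ of rank at most $3n$ and an embedding $H\subset\widehat H$ such that $\mathfrak R$ is the restriction of $\operatorname{Ad}(R)$.*

*(b) For every $n\ge4$ there is a pair $(H,\mathfrak R)$ for which no smaller rank is possible.*

*(c) If $\mathfrak g$ has trivial centre, $\mathfrak R$ is the restriction of $\operatorname{Ad}(R)$ for a unique $R$-matrix of $H$ itself.*

To state the classical counterpart, let $(x,y)\in\mathfrak g\oplus\mathfrak g$ act on $\mathfrak g\otimes\mathfrak g$ by $\operatorname{ad}x\otimes1+1\otimes\operatorname{ad}y$. A *braiding cocycle* is a $1$-cocycle $\gamma:\mathfrak g\oplus\mathfrak g\to\mathfrak g\otimes\mathfrak g$ such that $\gamma(x,x)=\delta_{\mathfrak g}(x)$ and
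$$\delta_\gamma(x,y)=\delta_{\mathfrak g}(x)^{11}+\delta_{\mathfrak g}(y)^{22}+\gamma(x,y)^{12}-(\sigma\gamma(x,y))^{21}$$
satisfies the co-Jacobi identity on $\mathfrak g\oplus\mathfrak g$. The superscript $ij$ puts the two tensor factors in the summands $i$ and $j$.

**Theorem 2.4.** *Let $\mathfrak g$ be a Lie bialgebra of finite dimension $n$. Let $\mathfrak m$ be the maximal ideal of the tensor square of $F[[\mathfrak g^*]]$, so that $\mathfrak m/\mathfrak m^2=\mathfrak g\oplus\mathfrak g$.*

*(a) The rule $\mathfrak R(X)\equiv X-\gamma(X\bmod\mathfrak m^2)\pmod{\mathfrak m^3}$, for $X\in\mathfrak m$, is a bijection between braidings of $F[[\mathfrak g^*]]$ and braiding cocycles.*

*(b) Every braiding of $F[[\mathfrak g^*]]$ is the reduction modulo $h$ of a braiding of $H'$, where $H=Q(\mathfrak g[[h]],h\delta_{\mathfrak g})$.*

*(c) For every braiding cocycle there is a Lie bialgebra $\widehat{\mathfrak g}$ of dimension at most $3n$, containing $\mathfrak g$ as an ideal and Lie sub-bialgebra, and an $r$-matrix $r$ of $\widehat{\mathfrak g}$ with*
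$$\gamma(x,y)=[x\otimes1+1\otimes y,\,r]\qquad(x,y\in\mathfrak g).\tag{2.1}$$
*The bound is optimal for every $n\ge4$.*

*(d) If $\mathfrak g$ has trivial centre, (2.1) is a bijection between $r$-matrices of $\mathfrak g$ and braidings of $F[[\mathfrak g^*]]$. In this case $F[[\mathfrak g^*]]$ is braided if and only if $\mathfrak g$ is quasitriangular.*

*Proof of Theorems 2.3 and 2.4.* By Theorem 2.1(b), a braiding of $H'$ extends to a braiding of $H$ congruent to the identity. Theorem 2.2(c) then gives 2.3(a), and Proposition 5.1 gives 2.3(c).

By Lemma 1.3 and 1.4, braidings of $F[[\mathfrak g^*]]$ correspond to isomorphism classes of diagrams of Lie bialgebras
$$\mathfrak g\xrightarrow{\ s\ }\mathfrak b\overset{\pi_1,\pi_2}{\rightrightarrows}\mathfrak g,\qquad \pi_is=\mathrm{id},\qquad(\pi_1,\pi_2):\mathfrak b\to\mathfrak g\oplus\mathfrak g\ \text{ bijective}.\tag{2.2}$$
Identify $\mathfrak b$ with the Lie algebra $\mathfrak g\oplus\mathfrak g$, so that $s$ is the diagonal. The $\pi_i$ preserve cobrackets exactly when $\delta_{\mathfrak b}=\delta_\gamma$, where $\gamma=(\pi_1\otimes\pi_2)\delta_{\mathfrak b}$. The map $\delta_\gamma$ is a cocycle exactly when $\gamma$ is one. The map $s$ preserves cobrackets exactly when $\gamma(x,x)=\delta_{\mathfrak g}(x)$. Together with (1.5), this proves 2.4(a).

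Now apply $Q$ to (2.2), after extending scalars and multiplying the cobrackets by $h$. We obtain a square $B$ over $H$, because $\theta_{12}$ and $\theta_{21}$ reduce to isomorphisms $U(\mathfrak b)\to U(\mathfrak g)^{\otimes2}$. By Theorem 1.7, the diagram $H'\to B'\rightrightarrows H'$ reduces modulo $h$ to the square of the given braiding. It is therefore a square, and its braiding has the required reduction. This proves 2.4(b).

That braiding of $H'$ is the restriction of the braiding $\mathfrak R_h$ of $H$ defined by $B$. By (1.5), $\mathfrak R_h\equiv\mathrm{id}\bmod h$, and the reduction of $h^{-1}(\mathrm{id}-\mathfrak R_h)$ equals $\gamma$ on $\mathfrak g\oplus\mathfrak g$. Hence the $r$-matrix of any QUEA envelope of $(H,\mathfrak R_h)$ satisfies (2.1). Theorem 2.2(c) and Proposition 5.2 now give 2.4(c) and 2.3(b).

If the centre is trivial, Proposition 5.1 lets us take $H$ itself as the envelope, and (2.1) determines $r$. Conversely, each $r$-matrix of $\mathfrak g$ gives a braiding with cocycle (2.1), by [GH1] and [EGH]. This proves 2.4(d). $\square$

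**Remarks 2.5.** (i) Enlarging $\mathfrak g$ is necessary in general. If the bracket of $\mathfrak g$ is zero, $\gamma(x,y)=\delta_{\mathfrak g}(x)$ is a braiding cocycle, but $\mathfrak g$ has no $r$-matrix unless $\delta_{\mathfrak g}=0$. For such $\mathfrak g$, the diagrams (2.2) are dual to the known description of post-Lie algebras [Le, Proposition 2.9].

(ii) In infinite rank, boundedness is a real restriction. Let $H$ be the completed union of the algebras $U_h(\mathfrak{sl}_2)^{\otimes p}$, with the tensor product of the standard braidings. Modulo $h^2$, the left legs of $\mathfrak R(1\otimes H)$ involve every copy of $\mathfrak{sl}_2$. This braiding is not bounded, so it has no envelope.

## § 3. Proof of Theorem 2.1

Put $L_p=(\mathcal O1\oplus hH^+)^{\otimes p}\subset H^{\otimes p}$.

**Lemma 3.1.** *For $X\in H\otimes H$ the following are equivalent:*

1. *$X\in(H\otimes H)'$;*
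2. *$(\delta_p\otimes\delta_q)X$ is divisible by $h^{p+q}$ for all $p,q$;*
3. *$(\Delta^p\otimes\Delta^q)X\in L_{p+q}$ for all $p,q$.*

*Proof.* The decomposition $\Delta^p=\sum\delta_\Sigma$ shows that (2) and (3) are equivalent. Applying $(\mathrm{id}\otimes\epsilon)^{\otimes p}\otimes(\epsilon\otimes\mathrm{id})^{\otimes q}$ to $\delta_{p+q}(X)$ gives $(\delta_p\otimes\delta_q)X$, so (1) implies (2).

Up to the order of the tensor factors, $\delta_p(X)$ is the sum of the $(\delta_\Sigma\otimes\delta_{\Sigma'})X$ with $\Sigma\cup\Sigma'=\{1,\dots,p\}$. Under (2), each term is divisible by $h^p$. $\square$

Suppose that $\mathfrak R\equiv\mathrm{id}\bmod h$. The map $\mathfrak R-\mathrm{id}$ kills $1$, and by (1.2) its values lie in $h(H^+\otimes H^+)$. Since $L_2\subset\mathcal O1+h(H\otimes H)$, it sends $L_2$ into $h^2(H^+\otimes H^+)\subset L_2$. Thus every $\mathfrak R_{ij}$ preserves $L_{p+q}$, and so does $\mathfrak R^{p,q}$. By (1.4),
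$$(\Delta^p\otimes\Delta^q)\mathfrak R=\mathfrak R^{p,q}(\Delta^p\otimes\Delta^q).$$
Lemma 3.1 shows that $\mathfrak R$ preserves $(H\otimes H)'$. The same holds for the reverse braiding, hence for $\mathfrak R^{-1}$. This proves (a).

Now let $H$ be a QUEA of finite rank, and suppose that $\mathfrak R$ preserves $(H\otimes H)'$. For $X\in(H\otimes H)'$, the element $\mathfrak RX-X$ lies in $(H\otimes H)'\cap(H^+\otimes H^+)$. It is divisible by $h^2$, by Lemma 3.1 with $p=q=1$. By Theorem 1.7, the elements $h^{-1}X$ with $\epsilon(X)=0$ generate $H\otimes H$ topologically. Hence $\mathfrak R\equiv\mathrm{id}\bmod h$.

Finally, a braiding of $H'$ preserves the maximal ideal of $(H\otimes H)'$. It therefore extends uniquely to an automorphism of $((H\otimes H)')^\vee=H\otimes H$. Each identity in (1.1) is an equality of algebra maps, so it holds on $H\otimes H$ if and only if it holds on $(H\otimes H)'$. This proves (b). $\square$

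**Remark 3.2.** Theorem 2.1 of [GH1] is stated for every quasitriangular Hopf algebra over $k[[h]]$. Its proof uses $R\equiv1\bmod h$, which holds in its applications, and some such hypothesis is needed.

To see this, let $D$ be the Drinfeld double of Sweedler's Hopf algebra, with its natural $\mathbb Z$-grading. Adjoin a primitive element $t$ acting as the degree derivation, and put $H=(D\rtimes k[t])[[h]]$. The canonical $R$ of $D$ commutes with $\Delta t$, so it is an $R$-matrix of $H$. It does not commute with $t\otimes1$, so $w=R(t\otimes1)R^{-1}-t\otimes1$ is a nonzero element of $D^+\otimes D^+$. The element $ht\otimes1$ lies in $(H\otimes H)'$. Its conjugate does not, because $\delta_1\otimes\delta_1$ sends that conjugate to $hw$.

## § 4. Proof of Theorem 2.2

**4.1 Necessity of boundedness.** Let $(\widehat H,R)$ be an envelope. Then $\mathfrak R^{1,p}$ is conjugation by $(\mathrm{id}\otimes\Delta^p)R$. Modulo $h^N$, both $R$ and $R^{-1}$ lie in $M\otimes\widehat H$ for some finitely generated $M$. Hence $(\mathfrak R^{1,p})^{\pm1}(1\otimes v)$ lies in $MM\otimes\widehat H^{\otimes p}$ modulo $h^N$, for every $p$. Apply a linear projection $\widehat H\to H$ in each factor. This gives the first condition of boundedness, and the second is symmetric.

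**4.2 The operators.** Assume that $\mathfrak R$ is bounded. Put
$$\mathcal E=\prod_{p\ge0}\operatorname{End}(H^{\otimes p}),\qquad\mathcal E_2=\prod_{p,q\ge0}\operatorname{End}(H^{\otimes p}\otimes H^{\otimes q}),$$
and define $\mathcal E_3$ similarly. These algebras are topologically free. The natural maps $\mathcal E^{\otimes j}\to\mathcal E_j$ are injective modulo $h$, and we regard them as inclusions. Define algebra maps $\widehat\Delta:\mathcal E\to\mathcal E_2$ and $\widehat\epsilon:\mathcal E\to\mathcal O$ by
$$\widehat\Delta(x)_{p,q}=x_{p+q},\qquad\widehat\epsilon(x)=x_0.$$
They satisfy the coassociativity and counit identities componentwise.

For $a\in H$, let $\iota(a)_p$ and $\iota'(a)_p$ be left and right multiplication by $\Delta^p(a)$. The algebra map $\iota:H\to\mathcal E$ respects coproducts and counits. It is an embedding, since $\iota(a)_1(1)=a$.

Let $R=(\mathfrak R^{p,q})_{p,q}\in\mathcal E_2$. By construction it satisfies both hexagon identities in $\mathcal E_3$. The element attached in this way to the reverse braiding is $R_{21}^{-1}$. Since the $\mathfrak R^{p,q}$ are algebra automorphisms, (1.4) gives
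$$R\,(\iota\otimes\iota)(X)\,R^{-1}=(\iota\otimes\iota)(\mathfrak RX).\tag{4.1}$$

Choose a topological basis $(e_i)$ of $H$. For $v\in H^{\otimes p}$, write
$$\rho^+(v)=\tau^{p,1}(v\otimes1)=\sum_ie_i\otimes\xi_i^+v,\qquad\rho^-(v)=(\tau^{1,p})^{-1}(v\otimes1)=\sum_ie_i\otimes\xi_i^-v.$$
This defines elements $\xi_i^\pm\in\mathcal E$. By boundedness, almost all of them are divisible by any given power of $h$. Thus $\rho^\pm=\sum e_i\otimes\xi_i^\pm$ belongs to $H\otimes\mathcal E$. Reversing the braiding exchanges the two signs.

We define $\widehat H\subset\mathcal E$ as the smallest pure subalgebra containing $\iota(H)$ and all the $\xi_i^\pm$.

**Lemma 4.3.** *Both $R$ and $R^{-1}$ belong to $\widehat H\otimes\widehat H$.*

*Proof.* Write $\mathfrak R^{1,q}(1\otimes w)=\sum_je_j\otimes\eta_jw$. By boundedness, the $\eta_j\in\mathcal E$ tend to zero. Multiplicativity and (1.4) give
$$\mathfrak R^{p,q}(v\otimes w)=\mathfrak R^{p,q}(1\otimes w)\,\mathfrak R^{p,q}(v\otimes1)=\sum_{i,j}\Delta^p(e_j)(\xi_i^+v)\otimes(\eta_jw)\Delta^q(e_i).$$
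Therefore
$$R=\sum_{i,j}\iota(e_j)\xi_i^+\otimes\iota'(e_i)\eta_j\ \in\ \widehat H\otimes\mathcal E.$$
The same argument for the reverse braiding gives $R^{-1}\in\mathcal E\otimes\widehat H$.

Modulo $h$, the tensor $R$ is a finite sum. Its left legs span a finite-dimensional space, which is already spanned by the legs obtained from matrix coefficients of the spaces $(H/hH)^{\otimes q}$. By the second hexagon identity, the product of two such legs is again such a leg. So the left legs span a finite-dimensional algebra, and likewise the right legs (compare [Ra]).

It follows that, modulo $h$, each of $R$ and $R^{-1}$ is a polynomial in the other. By completeness, a pure subalgebra of $\mathcal E\otimes\mathcal E$ containing one of them contains both. Thus both lie in $(\widehat H\otimes\mathcal E)\cap(\mathcal E\otimes\widehat H)$. This intersection is $\widehat H\otimes\widehat H$, because $\widehat H$ is a direct summand of $\mathcal E$. $\square$

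**4.4 Proof of (a).** Let $f_i(x)$ be the $e_i$-coordinate of $x_1(1)$. Then $\xi_i^+=(\mathrm{id}\otimes f_i)R$ and $\xi_i^-=(\mathrm{id}\otimes f_i)R_{21}^{-1}$. The first hexagon identity and Lemma 4.3 give $\widehat\Delta(\xi_i^\pm)\in\widehat H\otimes\widehat H$. The inverse image of $\widehat H\otimes\widehat H$ under $\widehat\Delta$ is a pure subalgebra containing the generators of $\widehat H$. Hence $\widehat H$ is a bialgebra.

Each $\iota(a)_p$ commutes with the operators $\tau_{j,j+1}$, since these are algebra automorphisms fixing $\Delta^p(a)$. The $\xi_i^\pm$ commute with them by the braid relation. Commutants are pure, so all of $\widehat H$ commutes with them. In particular $\tau^{p,q}x_{p+q}=x_{p+q}\tau^{p,q}$ for $x\in\widehat H$, which says that
$$R\,\widehat\Delta(x)=\widehat\Delta^{\rm op}(x)\,R.$$
With (4.1), this shows that $(\widehat H,R)$ is an envelope. $\square$

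The size of $\widehat H$ is controlled by the square $B$ of (1.6). Put
$$\rho=\rho^+_{23}\,\rho^-_{13}=\sum_{i,j}e_j\otimes e_i\otimes\xi_i^+\xi_j^-\ \in\ B\otimes\widehat H.$$
Since $(\epsilon\otimes\mathrm{id})\rho^\pm=1$, its right legs include $1$ and all the $\xi_i^\pm$.

**Lemma 4.5.** *One has*
$$(\Delta_B\otimes\mathrm{id})\rho=\rho_{23}\rho_{13}\quad\text{in }B\otimes B\otimes\widehat H,\tag{4.2}$$
$$\rho^\pm\,(1\otimes\iota(a))=(\mathrm{id}\otimes\iota)\big(\tau^{\pm1}(a\otimes1)\big)\,\rho^\pm\qquad(a\in H),\tag{4.3}$$
$$(\mathrm{id}\otimes\widehat\Delta)\rho^\pm=\sum_i\Big((\mathrm{id}\otimes\iota)\big(\tau^{\pm1}(1\otimes e_i)\big)\,\rho^\pm\Big)\otimes\xi_i^\pm.\tag{4.4}$$

*Proof.* View $\rho^\pm$ as maps $V\to H\otimes V$, where $V=H^{\otimes p}$. Denote their iterates by words in the signs, so that $\rho=\rho^{-+}=(\mathrm{id}\otimes\rho^+)\rho^-$. By (1.4), $(\Delta\otimes\mathrm{id})\rho^+=\rho^{++}$ and $(\Delta\otimes\mathrm{id})\rho^-=\rho^{--}$. The braid relation gives, on $V\otimes H\otimes H$,
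$$(\tau\otimes\mathrm{id})(\mathrm{id}\otimes\tau^{p,1})\big((\tau^{1,p})^{-1}\otimes\mathrm{id}\big)=\big(\mathrm{id}\otimes(\tau^{1,p})^{-1}\big)(\tau^{p,1}\otimes\mathrm{id})(\mathrm{id}\otimes\tau).$$
Evaluating on $v\otimes1\otimes1$ yields $\tau_{12}\rho^{-+}=\rho^{+-}$. Hence
$$(\Delta_B\otimes\mathrm{id})\rho=\tau_{23}\rho^{--++}=\rho^{-+-+},$$
which is (4.2).

Since $\tau^{p,1}$ is multiplicative, (1.4) gives
$$\rho^+(\Delta^p(a)v)=(\mathrm{id}\otimes\Delta^p)(\tau(a\otimes1))\,\rho^+(v),\qquad\tau^{p,1}(v\otimes a)=(\mathrm{id}\otimes\Delta^p)(\tau(1\otimes a))\,\rho^+(v).$$
The first formula is (4.3). Substituting the second into $\rho^+(v\otimes w)=\sum_i\tau^{p,1}(v\otimes e_i)\otimes\xi_i^+w$ gives (4.4). For the minus sign, use the reverse braiding. $\square$

**4.6 Proof of (b).** Here $\mathfrak R$ is bounded, with $F=H$. By (4.2), the right legs of $\rho$ form a subalgebra $E$ of dimension at most $d^2$, spanned by the products $\xi_i^+\xi_j^-$. By (4.3), $E\,\iota(H)\subset\iota(H)E$. So $\widehat H=\iota(H)E$ has dimension at most $d^3$.

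It remains to find an antipode. Define $\ell^\pm:\widehat H^*\to\widehat H$ by $\ell^+(f)=(\mathrm{id}\otimes f)R$ and $\ell^-(f)=(\mathrm{id}\otimes f)R_{21}^{-1}$. These are coalgebra maps by the hexagon identities, and they are convolution invertible because $R$ is invertible. The map $\iota$ has the same two properties. Consequently
$$\psi:H\otimes\widehat H^*\otimes\widehat H^*\to\widehat H,\qquad a\otimes f\otimes g\mapsto\iota(a)\ell^+(f)\ell^-(g)$$
is a convolution invertible coalgebra map. It is surjective by the preceding paragraph.

Composition with $\psi$ embeds the convolution algebra $\operatorname{End}(\widehat H)$ in a finite-dimensional convolution algebra, and sends $\mathrm{id}$ to the unit $\psi$. Hence $\mathrm{id}$ is invertible in $\operatorname{End}(\widehat H)$. $\square$

For (c) we need one more lemma.

**Lemma 4.7.** *If the image of a morphism of QUEAs $\varphi:J\to K$ purely generates $K$, and $J$ has finite rank, then $\operatorname{rank}K\le\operatorname{rank}J$.*

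*Proof.* By Theorem 1.5 we may write $\varphi=Q(f)$ with $f:\mathfrak j\to\mathfrak l$. Let $\mathfrak s$ consist of the $x\in\mathfrak l$ such that $h^Nx\in f(\mathfrak j)$ for some $N$. The space $\mathfrak s/h\mathfrak s$ embeds in $\mathfrak l/h\mathfrak l$. Its dimension is at most $\operatorname{rank}J$, because elements independent modulo $h$ are independent.

Lifts of a basis of $\mathfrak s/h\mathfrak s$ span a pure submodule which is dense in $\mathfrak s$, hence equal to it. Thus $\mathfrak s$ is pure. It is a Lie sub-bialgebra, with cobracket divisible by $h$.

The map $Q(\mathfrak s)\to K$ is an embedding, by the Poincaré–Birkhoff–Witt theorem. Its image contains $\varphi(J)$, so it is onto. Therefore $\mathfrak s/h\mathfrak s=\mathfrak l/h\mathfrak l$. $\square$

**4.8 Proof of (c).** We proceed in four steps.

*Step 1: $\mathfrak R$ is bounded.* Lift a basis of $\mathfrak g$ to $x_1,\dots,x_n\in H$. Let $H_d$ be the span of the products of at most $d$ of these elements. Fix $N$ and work modulo $h^N$, so that the $H_d$ exhaust $H$. There is a $c$ such that $\mathfrak R^{\pm1}-\mathrm{id}$ sends every $x_i\otimes1$ and $1\otimes x_i$ into $hH_c\otimes H_c$. Expanding products gives
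$$\mathfrak R^{\pm1}(H_d\otimes H)\subset\sum_jh^jH_{d+cj}\otimes H.$$
The module $F=\sum_{j<N}h^jH_{cj}$ is finitely generated and contains $1$. The maps $\mathfrak R^{\pm1}$ preserve $F\otimes H$, and symmetrically $H\otimes F$. Boundedness now follows from the product formulas for $\mathfrak R^{1,p}$ and $\mathfrak R^{p,1}$.

*Step 2: $\widehat H$ is a QUEA.* Since $R\equiv1\bmod h$, the bialgebra $\widehat H/h\widehat H$ is cocommutative. Let $C$ be the set of $x\in\widehat H$ for which the $h$-adic valuation of $\delta_p(x)$ tends to infinity with $p$. It is a pure submodule. It is a subalgebra, because
$$\delta_p(xy)=\sum_{\Sigma\cup\Sigma'=\{1,\dots,p\}}\delta_\Sigma(x)\,\delta_{\Sigma'}(y).$$
It contains $\iota(H')$, hence $\iota(H)$ by Theorem 1.7. It contains the $\xi_i^\pm$, because
$$(\delta_p\otimes\mathrm{id})R=(R_{1,p+1}-1)\cdots(R_{p,p+1}-1)$$
is divisible by $h^p$, and likewise for $R_{21}^{-1}$.

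So $C=\widehat H$, and $\widehat H/h\widehat H$ is connected. By the Cartier–Milnor–Moore theorem it equals $U(\widehat{\mathfrak g})$ for a Lie algebra $\widehat{\mathfrak g}\supset\mathfrak g$.

*Step 3: the quotient by $H$.* Let $I$ be the closure of $\iota(H^+)\widehat H$. The algebra $U(\widehat{\mathfrak g})$ is free as a left $U(\mathfrak g)$-module. Lifting a basis gives an isomorphism of left $H$-modules $H\otimes W\cong\widehat H$, under which $I$ corresponds to $H^+\otimes W$. Thus $I$ is pure, with reduction $\mathfrak gU(\widehat{\mathfrak g})$.

If $a\in H^+$, then $\tau^{\pm1}(a\otimes1)\in H\otimes H^+$ by (1.2). So (4.3) gives $\xi_i^\pm I\subset I$. The pure subalgebra $\{x:xI\subset I\}$ therefore contains all the generators of $\widehat H$, and $I$ is a two-sided ideal. It is also a coideal, since $H^+$ is one.

As $\widehat{\mathfrak g}\cap\mathfrak gU(\widehat{\mathfrak g})=\mathfrak g$, the subalgebra $\mathfrak g$ is an ideal of $\widehat{\mathfrak g}$. The quotient $K=\widehat H/I$ is a QUEA with Lie algebra $\widehat{\mathfrak g}/\mathfrak g$.

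*Step 4: $K$ has rank at most $2n$.* Denote images in $K$ by a bar. By (1.2), $\tau^{\pm1}(1\otimes e_i)-e_i\otimes1$ lies in $H\otimes H^+$. Hence (4.4) becomes
$$(\mathrm{id}\otimes\Delta_K)\bar\rho^\pm=\bar\rho^\pm_{13}\,\bar\rho^\pm_{12}.$$
The two factors of $\bar\rho$ involve different copies of $H$ in the algebra $B=H\otimes H$. Together with (4.2), this gives
$$(\mathrm{id}\otimes\Delta_K)\bar\rho=\bar\rho_{13}\bar\rho_{12},\qquad(\Delta_B\otimes\mathrm{id})\bar\rho=\bar\rho_{23}\bar\rho_{13}.$$

Since $\tau\equiv\sigma\bmod h$, the bialgebra $B$ is a QUEA of rank $2n$. The last two identities show that $f\mapsto(f\otimes\mathrm{id})\bar\rho$ is a continuous bialgebra map from the QFSHA $A=(B^{\rm op,cop})^*$ to $K$. As $\bar\rho\equiv1\bmod h$, it sends the maximal ideal of $A$ into $hK$. It therefore extends to a morphism of QUEAs $A^\vee\to K$.

The image contains the $\bar\xi_i^\pm$, which purely generate $K$. By Theorem 1.7 and Lemma 4.7, $\dim\widehat{\mathfrak g}/\mathfrak g\le2n$. Thus $\dim\widehat{\mathfrak g}\le3n$. $\square$

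## § 5. Trivial centre, and optimality of the bound

The first proof is by successive approximation. Co-Hochschild cohomology is used in a similar way in [EGH, §3] to lift a given $r$-matrix.

**Proposition 5.1.** *Let $H$ quantize a finite-dimensional Lie bialgebra $\mathfrak g$ with trivial centre. Every braiding $\mathfrak R\equiv\mathrm{id}\bmod h$ of $H$ equals $\operatorname{Ad}(R)$ for a unique $R$-matrix of $H$.*

*Proof.* Put $U=U(\mathfrak g)$, and let $d$ be the co-Hochschild differential:
$$da=a\otimes1+1\otimes a-\Delta a,\qquad du=1\otimes u-(\Delta\otimes\mathrm{id})u+(\mathrm{id}\otimes\Delta)u-u\otimes1.$$
Its cohomology is $\Lambda\mathfrak g$ (see [D2]). In particular, a $2$-cocycle $u$ satisfies $u-u_{21}\in\Lambda^2\mathfrak g$, and a symmetric $2$-cocycle is a coboundary.

Suppose that $R\equiv1\bmod h$ satisfies $\operatorname{Ad}(R)\equiv\mathfrak R$ and both hexagon identities modulo $h^N$. For $N=1$ we take $R=1$. We shall correct $R$ by a multiple of $h^N$ so that these properties hold modulo $h^{N+1}$. To that order, write
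$$(\Delta\otimes\mathrm{id})R=R_{13}R_{23}+h^Nu,\qquad(\mathrm{id}\otimes\Delta)R=R_{13}R_{12}+h^Nv,\qquad\mathfrak R=\operatorname{Ad}(R)+h^ND.$$
Here $u,v\in U^{\otimes3}$, and $D$ is a derivation of $U\otimes U$. Coassociativity gives $(d\otimes\mathrm{id})u=0$ and $(\mathrm{id}\otimes d)v=0$.

*The cocycles are symmetric.* We have $\operatorname{Ad}(R)\Delta\equiv\Delta^{\rm op}\bmod h^N$. Applied to either factor of $R-1$, which is divisible by $h$, this congruence holds modulo $h^{N+1}$. We obtain
$$R_{12}R_{13}R_{23}-R_{23}R_{13}R_{12}\equiv h^Ny,\qquad y=u_{213}-u=v-v_{132}.$$
In the Yang–Baxter equation for $\mathfrak R$, the terms $h^N(D_{12}+D_{13}+D_{23})$ on the two sides cancel. What remains says that $y$ is central in $U^{\otimes3}$. But $y\in\Lambda^2\mathfrak g\otimes U$ and $\mathfrak g$ has trivial centre, so $y=0$.

*Correcting the hexagons.* Replacing $R$ by $R+h^Nw$ subtracts $(d\otimes\mathrm{id})w$ from $u$ and $(\mathrm{id}\otimes d)w$ from $v$. We can therefore arrange that $u=0$, while $v$ remains a symmetric cocycle in its last two factors.

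Computing $(\Delta\otimes\Delta)R$ in two ways now gives $(\Delta\otimes\mathrm{id}\otimes\mathrm{id})v=v_{134}+v_{234}$. So $v\in\mathfrak g\otimes U\otimes U$, and $v=(\mathrm{id}\otimes d)w$ for some $w\in\mathfrak g\otimes U$. Correcting by this $w$ gives $u=v=0$.

*Correcting the automorphism.* Both $\operatorname{Ad}(R)$ and $\mathfrak R$ now satisfy the last two identities of (1.1) modulo $h^{N+1}$. The new derivation $D$ therefore satisfies
$$(\Delta\otimes\mathrm{id})D=(D_{13}+D_{23})(\Delta\otimes\mathrm{id}),\qquad(\mathrm{id}\otimes\Delta)D=(D_{13}+D_{12})(\mathrm{id}\otimes\Delta).$$
It follows that $D$ sends $\mathfrak g\otimes1+1\otimes\mathfrak g$ to tensors which are primitive in each factor. Thus it restricts to a $1$-cocycle $\mathfrak g\oplus\mathfrak g\to\mathfrak g\otimes\mathfrak g$.

Since $H^0(\mathfrak g,\mathfrak g)=0$, the Künneth formula gives $H^1(\mathfrak g\oplus\mathfrak g,\mathfrak g\otimes\mathfrak g)=0$. Hence $D=\operatorname{ad}w$ with $w\in\mathfrak g\otimes\mathfrak g$. Adding $h^Nw$ to $R$ removes $D$ and leaves $u=v=0$. The limit of these corrections is the required $R$-matrix.

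If two solutions first differ by $h^Nw$, the hexagon identities force $w\in\mathfrak g\otimes\mathfrak g$. Equality of their adjoint actions makes $w$ central, so $w=0$. $\square$

**Proposition 5.2.** *For every $n\ge4$ there are a Lie bialgebra $\mathfrak g$ of dimension $n$ and a braiding cocycle $\gamma$ with the following property. If a Lie algebra $\widehat{\mathfrak g}\supset\mathfrak g$ and an element $r\in\widehat{\mathfrak g}\otimes\widehat{\mathfrak g}$ satisfy (2.1), then $\dim\widehat{\mathfrak g}\ge3n$.*

*Proof.* Put $m=n-1$ and $V=k^m$, with standard basis $e_1,\dots,e_m$. Let $\mathfrak a\subset\mathfrak{gl}(V)$ be spanned by the matrix units $E_{11}$ and $E_{1m},\dots,E_{mm}$. It is an $n$-dimensional Lie algebra of upper triangular matrices, with character $\chi(X)=X_{11}$. Since $m\ge3$, it does not contain the identity matrix $\mathbf 1$. So
$$\mathfrak e=(\mathfrak a\oplus k\mathbf 1)\ltimes V$$
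has dimension $2n$. Define Lie algebra maps $i_1,i_2:\mathfrak a\to\mathfrak e$ and $\pi:\mathfrak e\to\mathfrak a$ by
$$i_1(X)=(X+\chi(X)\mathbf 1,\,0),\qquad i_2(X)=(X,\,Xe_m),\qquad\pi(X+c\mathbf 1,\,v)=X.$$
Then $\pi i_1=\pi i_2=\mathrm{id}$. Also $\mathfrak e=i_1(\mathfrak a)\oplus i_2(\mathfrak a)$, because $\chi(X)=0$ and $Xe_m=0$ force $X=0$.

Give $\mathfrak g=\mathfrak a^*$ and $\mathfrak b=\mathfrak e^*$ zero brackets and the dual cobrackets. The transposes of $\pi,i_1,i_2$ form a diagram (2.2), and hence define a braiding cocycle $\gamma$. Write
$$[i_1X,i_2Y]=i_1(A_YX)+i_2(B_XY).$$
Then $A_Y$ is the transpose of $x\mapsto(\mathrm{id}\otimes Y)\gamma(x,0)$, and $B_X$ is the transpose of $y\mapsto(X\otimes\mathrm{id})\gamma(0,y)$. Applying $\pi$ gives $[X,Y]=A_YX+B_XY$. In terms of the linear isomorphism $j=i_1-i_2:\mathfrak a\to\ker\pi$, it follows that
$$[i_1X,jZ]=j(B_XZ),\qquad[i_2Y,jZ]=-j(A_YZ).$$

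The adjoint action of $\mathfrak e$ on $\ker\pi=k\mathbf 1\ltimes V$ is faithful. Indeed, an element commuting with $V$ has zero matrix part, and an element of $V$ commuting with $\mathbf 1$ is zero. Thus the operators $A_Y$ and $B_X$ together span a space of dimension $2n$.

Now assume (2.1), and extend $X,Y\in\mathfrak g^*$ linearly to $\widehat{\mathfrak g}$. The elements $(\mathrm{id}\otimes Y)r$ and $(X\otimes\mathrm{id})r$ normalize $\mathfrak g$, and act on it by the negatives of the transposes of $A_Y$ and $B_X$. So the normalizer of $\mathfrak g$ in $\widehat{\mathfrak g}$ has image of dimension at least $2n$ in $\operatorname{End}(\mathfrak g)$. The kernel of this action contains the abelian algebra $\mathfrak g$. Hence $\dim\widehat{\mathfrak g}\ge3n$. $\square$
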